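\documentclass{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Ed}{\mathscr{E}^\dagger}
\newcommand{\OE}{\mathcal{O}_{\mathscr{E}}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Tc}{\mathscr{T}}
\newcommand{\Gc}{\mathscr{G}}
\newcommand{\Pc}{\mathscr{P}}
\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\wk}[1]{\langle #1\rangle^\dagger}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\Rlim}{Rlim}

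\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Finiteness and base change for rigid cohomology\\ over the bounded Robba ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a field of characteristic $p$ and $X$ a separated scheme of finite
type over $k((t))$. Lazda and P\'al attached to $X$ a rigid cohomology with
values in the bounded Robba ring $\Ed$. They predicted that it is finite
dimensional and that it becomes Berthelot's rigid cohomology over the
completion of $\Ed$, and they proved this for smooth curves. We prove it for
every $k$, every $X$ and every overconvergent $F$-isocrystal. It is even enough
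that the Frobenius structure exist over the completion. Poincar\'e duality over
$\Ed$ follows in all dimensions. The main tool is a criterion for
overconvergence obtained by varying the slope of a Gauss valuation.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$,
with uniformizer $\pi$, fraction field $K$ and residue field $k$. We fix a lift
$\sigma$ to $\V[[t]]$ of the $q$-power Frobenius, with $\sigma(\V)\subset\V$. A
\emph{variety} is a separated scheme of finite type over $F=k((t))$. Berthelot's
rigid cohomology of a variety is a vector space over the Amice ring $\E$, the
field of series $\sum_{i\in\Z}a_it^i$ whose coefficients $a_i\in K$ are bounded
and tend to $0$ as $i\to-\infty$. Such a series need not converge anywhere, and
local monodromy at $t=0$ is only defined for objects which come from the bounded
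Robba ring
$$\Ed=\Big\{\,\sum a_it^i\in\E \;\Big|\; \exists\,\eta<1,\
\lim_{i\to-\infty}|a_i|\eta^i=0\,\Big\}.$$
This is a henselian field with completion $\E$.

By compactifying over $k[[t]]$, Lazda and P\'al \cite{LP1,LP} defined
overconvergent isocrystals $\M$ on $X/\Ed$ and their cohomology
$H^i_\rig(X/\Ed,\M)$. Such an $\M$ restricts to an overconvergent isocrystal
$\wt\M$ on $X/\E$ in the sense of Berthelot. The introduction of \cite{LP1} lists
three expected properties of the cohomology of an $F$-isocrystal: finite
dimensionality, bijectivity of Frobenius, and compatibility with the extension of
scalars from $\Ed$ to $\E$. The third implies the other two. The purpose of this
paper is to prove it (see Theorem \ref{th:final}):

\begin{theorem}\label{intro:main}
Let $X$ be a variety and $\M$ an overconvergent isocrystal on $X/\Ed$ such that
$\wt\M$ admits a Frobenius structure. For all $i$, the natural map
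$$H^i_\rig(X/\Ed,\M)\otimes_{\Ed}\E\longrightarrow H^i_\rig(X/\E,\wt\M)$$
is an isomorphism. In particular $H^i_\rig(X/\Ed,\M)$ is finite dimensional.
\end{theorem}

Here $X$ may be singular and non-proper, $k$ may be imperfect, and $\M$ need not
carry a connection in the direction of $t$.

Lazda and P\'al proved the theorem for $F$-isocrystals on smooth curves
\cite{LP2}. To our knowledge, the general case has remained open, although there
has been progress on neighbouring questions. Liu proved a semistable reduction
theorem over $\Ed$ and deduced that the cohomology \emph{with compact supports}
of an $F$-isocrystal is finite dimensional \cite{Liu1}. For perfect $k$, Caro
developed arithmetic $\mathscr D$-modules over Laurent series fields
\cite{Caro1,Caro2}, and Liu showed that $F$-isocrystals with a connection
relative to $K$ on smooth varieties are overholonomic \cite{Liu2}. For constant
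coefficients, one also knows that $H^i_\rig(X/\E)$ admits some $\Ed$-structure:
see Kedlaya \cite{KedT} for smooth proper $X$, and Qin \cite{Qin} for a recent
proof over $\mathbb F_q((t))$ by means of Hyodo--Kato stacks.

We also prove base change with compact supports, without using semistable
reduction for isocrystals. Together with Theorem \ref{intro:main}, it gives the
following result (see Corollary \ref{cor:duality}), which was obtained in
\cite{LP2} for curves and for coefficients extending to the compactification:

\begin{theorem}
Let $X$ be a smooth, geometrically connected, quasi-projective variety of
dimension $d$, and let $\M$ be as above. Then $H^{2d}_{c,\rig}(X/\Ed)$ has
dimension one, and the pairing
$$H^i_\rig(X/\Ed,\M)\times H^{2d-i}_{c,\rig}(X/\Ed,\M^\vee)\longrightarrow
H^{2d}_{c,\rig}(X/\Ed)$$
is perfect.
\end{theorem}

Our analytic tool is elementary. A dagger algebra carries Gauss valuations
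$v_\nu$ indexed by a slope $\nu\geq0$, and $v_0$ is the $\pi$-adic one. A
sequence which grows at most exponentially for one slope $\nu>0$, and decays
exponentially for the slope $0$, decays exponentially for some intermediate
slope. Hence a construction which converges at a geometric rate over $\E$
descends to $\Ed$ as soon as one has a crude bound on its denominators. This
principle is a form of the three circles theorem. It is used by Kedlaya in
\cite[\S5]{KedF} and, after him, in \cite{LP2}. The same exchange of denominators
against a small change of slope is used by Caruso and Lubicz \cite[\S4]{CL} to
compute with modules over $\Z_p[[u]]$.

As in Kedlaya's proof of finiteness over a complete field \cite{KedF}, we then
fibre by affine lines. The obstacle pointed out in \cite{LP1} is that a finite
\'etale map to $\Aff^n$ is hard to extend to suitable compactifications over
$\V[[t]]$. We avoid it by running the induction on modules over dagger algebras,
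and on the cone of the base change map. This cone does not change when $X$ is
replaced by a dense open subset, so it can be computed over the generic point of
the base of the fibration. There we only need a theorem on the affine line over
a henselian field. No relative monodromy theorem and no generic coherence theorem
is required.

We prove the criterion for overconvergence in \S\ref{sec:growth} and apply it to
the affine line in \S\ref{sec:line}. Smooth varieties are treated in
\S\ref{sec:smooth}, for perfect $k$. In \S\ref{sec:general} we deal with singular
varieties, compact supports and imperfect residue fields.

\section{Growth conditions in dagger algebras}\label{sec:growth}

In this section, we compare the Gauss valuations of a dagger algebra for
different slopes. We deduce a way to recognise overconvergent series.

\subsection{Notations}

If $B^\circ$ is a flat $\V$-algebra and $a\in B^\circ[1/\pi]$, we put
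$v(a)=\sup\{n\in\Z \mid a\in\pi^nB^\circ\}$. The letters $C$ and $\varepsilon$
stand for positive constants. They may change from line to line, and do not depend
on the running indices.

In \S\ref{sec:growth} and \S\ref{sec:line}, the base ring $R_0$ is any
noetherian, $\pi$-adically complete, flat $\V$-algebra. For
$x=(x_1,\dots,x_N)$, a series $G=\sum a_Ix^I\in R_0[[x]][1/\pi]$ and $\nu\geq0$,
we set
$$v_\nu(G)=\inf_I\,\big(v(a_I)-\nu|I|\big).$$
Let $R_0\wk{x}$ be the ring of those $G\in R_0[[x]]$ such that $v_\nu(G)>-\infty$
for some $\nu>0$. A \emph{dagger algebra} is a quotient
$A^\circ=R_0\wk{x}/\mathfrak a$ without $\pi$-torsion. We use the same name for
$A=A^\circ[1/\pi]$. We shall use the following standard facts
\cite{MW,Ful,Et}.
\begin{itemize}
\item The ring $A^\circ$ is noetherian and henselian along $\pi$. Its $\pi$-adic
completion is faithfully flat over it.
\item Any $N$ elements of $A^\circ$ are the images of the $x_i$ under a unique
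$R_0$-morphism $R_0\wk{x}\to A^\circ$.
\item A finite $A^\circ$-algebra without $\pi$-torsion is a dagger algebra. A
morphism of dagger algebras which is finite modulo $\pi$ is finite.
\end{itemize}
The \emph{weak completion} of a flat $\V$-algebra $R_0[x]/\mathfrak b$ is
$R_0\wk{x}/(\mathfrak b)$.

For $a\in A$, we denote by $v_\nu(a)$ the supremum of $v_\nu(G)$ over the
preimages $G\in R_0\wk{x}[1/\pi]$ of $a$. It is a non-increasing function of
$\nu$, it satisfies the ultrametric inequality, and
$v_\nu(ab)\geq v_\nu(a)+v_\nu(b)$. We have $v_0=v$. If $T=(T_1,\dots,T_d)$ are
further variables, then $R_0\wk{x,T}/(\mathfrak a)$ embeds in its completion.
After inverting $\pi$, it therefore becomes
\begin{equation}\label{eq:AT}
A\wk{T}=\Big\{\sum a_JT^J\in A[[T]]\;\Big|\;\exists\,\nu>0,\ \exists\,C,\
\forall J,\ v_\nu(a_J)\geq\nu|J|-C\Big\}.
\end{equation}

\subsection{Changing the slope}

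For a series $G$ and $0<\theta<1$, the definition gives
\begin{equation}\label{eq:concave}
v_{\theta\nu}(G)\geq\theta\,v_\nu(G)+(1-\theta)\,v_0(G).
\end{equation}
This does not pass formally to a quotient, because the best preimage may depend
on the slope.

\begin{lemma}\label{lem:concave}
There is $\nu_0>0$ such that, for $0<\nu\leq\nu_0$, $0<\theta<1$ and every
non-zero $a\in A$,
$$v_{\theta\nu}(a)\geq\theta\,v_\nu(a)+(1-\theta)\,v(a).$$
\end{lemma}

\begin{proof}
Let $\bar{\mathfrak a}$ be the image of $\mathfrak a$ in $(R_0/\pi)[x]$. Choose
$\bar g_1,\dots,\bar g_s\in\bar{\mathfrak a}$, of degrees $d_i$, whose leading
homogeneous forms generate the ideal of leading forms of $\bar{\mathfrak a}$.
Every element of $\bar{\mathfrak a}$ of degree $d$ can then be written
$\sum\bar h_i\bar g_i$ with $\deg\bar h_i\leq d-d_i$. Lift $\bar g_i$ to
$g_i\in\mathfrak a$. The part of $g_i$ of degree $>d_i$ is divisible by $\pi$, so
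by \eqref{eq:concave} its valuation $v_\nu$ is non-negative for small $\nu$. We
choose $\nu_0$ such that $v_\nu(g_i)\geq-\nu d_i$ for all $i$ and all
$\nu\leq\nu_0$.

Let $G$ be a preimage of $a$, and suppose that $m=v_0(G)<v(a)$. The reduction of
$\pi^{-m}G$ lies in $\bar{\mathfrak a}$. If $d$ is its degree, we have
$v_\nu(G)\leq m-\nu d$. Write this reduction as $\sum\bar h_i\bar g_i$ as above,
and lift $\bar h_i$ to a polynomial $h_i$ of the same degree. Then
$G'=G-\pi^m\sum h_ig_i$ is a preimage of $a$ with $v_0(G')>m$ and
$v_\nu(G')\geq v_\nu(G)$. After finitely many steps, we obtain a preimage $G''$
with $v_0(G'')=v(a)$ and $v_\nu(G'')\geq v_\nu(G)$. It remains to apply
\eqref{eq:concave} to $G''$ and to take the supremum over $G$.
\end{proof}

\subsection{Moderate families}

\begin{definition}
A family $(a_J)_{J\in\N^d}$ in $A$ is \emph{moderate} if
$v_\nu(a_J)\geq-C(1+|J|)$ for some $\nu>0$ and some $C$. It \emph{decays
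exponentially} if $v(a_J)\geq\varepsilon|J|-C$ for some $\varepsilon$ and $C$.
\end{definition}

By \eqref{eq:AT}, a family is moderate if and only if
$\sum a_J(\pi^cT)^J\in A\wk{T}$ for some integer $c$. The notion is therefore
independent of the presentation and preserved by morphisms. Sums and products of
moderate families are moderate. So are the sequence of powers of an element and
the sequence $(1/j!)$.

\begin{proposition}\label{prop:criterion}
A series $\sum a_JT^J\in A[[T]]$ belongs to $A\wk{T}$ if and only if $(a_J)$ is
moderate and decays exponentially.
\end{proposition}

\begin{proof}
The conditions are necessary by \eqref{eq:AT}. If they hold, we may assume that
$\nu\leq\nu_0$. Lemma \ref{lem:concave} gives
$$v_{\theta\nu}(a_J)\geq\big((1-\theta)\varepsilon-\theta C\big)|J|-C.$$
For small $\theta$, the coefficient of $|J|$ is at least $\theta\nu$, and we
conclude by \eqref{eq:AT}.
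\end{proof}

\begin{example}
Take $R_0=\V[[t]]$ and $A^\circ=R_0\wk{x}/(tx-1)$, so that $A=\Ed$. The series
$\sum\pi^jt^{-j^2}T^j$ has its coefficients in $\Ed$ and is overconvergent over
$\E$. Its coefficients are not moderate, and it does not lie in $\Ed\wk{T}$.
\end{example}

We always view a finite projective $A$-module $M$ as the image of an idempotent
of some $A^s$, and we apply the previous notions to coordinates. We write
$M\wk{T}=M\otimes_AA\wk{T}$.

\begin{corollary}\label{cor:sum}
If a family $(m_{i,j})_{i,j\in\N}$ in $M$ is moderate and decays exponentially,
then the $\pi$-adic sums $\sum_jm_{i,j}$ lie in $M$, and
$\sum_i(\sum_jm_{i,j})T^i\in M\wk{T}$. In particular, a moderate sequence in $M$
whose successive differences decay exponentially has its $\pi$-adic limit in $M$.
\end{corollary}

\begin{proof}
The series $\sum m_{i,j}T^iT'^j$ lies in $M\wk{T,T'}$, and we can put $T'=1$.
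\end{proof}

\begin{lemma}\label{lem:derivation}
Let $\partial$ be an $R_0$-derivation of $A^\circ$, and let $D:M\to M$ be an
additive map with $D(am)=\partial(a)m+aD(m)$. There is a constant $C$ such that
$v_\nu(D^jm)\geq v_\nu(m)-Cj$ for all $m$, all $j$ and all small $\nu$.
\end{lemma}

\begin{proof}
Let $G_i$ be a preimage of $\partial x_i$. If $G$ is a preimage of $a$, then
$\sum G_i\,\partial G/\partial x_i$ is a preimage of $\partial a$. Indeed, this
holds for polynomials, and both sides are $\pi$-adically continuous in $G$. Hence
$v_\nu(\partial a)\geq v_\nu(a)-C$. In coordinates, $D$ has the form
$U\partial+U'$ for two fixed matrices $U,U'$ over $A$. This settles the case
$j=1$, and the general case follows.
\end{proof}

\subsection{A lemma on Banach spaces}

We shall need twice the following classical form of the open mapping theorem.

\begin{lemma}\label{lem:baire}
Let $G=\bigcup_{m\in\N}G_m$ and $G'=\bigcup_{m\in\N}G'_m$ be increasing unions of
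Banach spaces over a complete discretely valued field, with bounded inclusions.
Let $d:G\to G'$ be a linear map inducing bounded maps $G_m\to G'_m$. Let $Z$ be a
closed subspace of some $G'_m$, contained in $d(G)$. Then there are $n$ and $C$
such that every $z\in Z$ can be written $dg$ with $g\in G_n$ and
$\|g\|\leq C\|z\|$.
\end{lemma}

\begin{proof}
The space $Z$ is the union, for $n\geq m$, of the images of the Banach spaces
$\{(z,g)\in Z\times G_n\mid z=dg\}$. By Baire's theorem one of these images is
not meagre, and the corresponding projection is then surjective and open.
\end{proof}

\section{Differential equations over a dagger field}\label{sec:line}

In this section, we prove base change for the affine line. The induction of
\S\ref{sec:smooth} requires ground fields which are more general than $\Ed$, and
we begin by introducing them.

\subsection{Definition and first properties}

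\begin{definition}
A \emph{dagger field} is the fraction field $\Lambda$ of a discrete valuation
ring $\Lambda^\circ$, given as a filtered union of dagger algebras $B^\circ$ such
that $B^\circ\cap\pi\Lambda^\circ=\pi B^\circ$.
\end{definition}

Let $\Lambda$ be a dagger field and $L$ its completion. We put
$$\Lambda\wk{x}=\bigcup B\wk{x},\qquad \Cc=\bigcup B\wk{w,w^{-1}},$$
where $x$ and $w$ are now single variables. These are subrings of the rings
$L\wk{x}$ and $\wh\Cc=L\wk{w,w^{-1}}$ of overconvergent functions on the unit
disc and on the unit circle over $L$. A family in one of these unions is called
moderate if it is contained and moderate in one term of the union. The function
$v$ does not depend on the term in which it is computed. Hence Proposition
\ref{prop:criterion} and Corollary \ref{cor:sum} remain valid for the unions.

The ring $\Lambda^\circ$ is henselian. By Krasner's lemma, every finite extension
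of $L$ is thus of the form $\Lambda'\otimes_\Lambda L$ for a finite extension
$\Lambda'$ of $\Lambda$. The field $\Lambda'$ is again a dagger field. Indeed,
its valuation ring has a basis $(e_i)$ over $\Lambda^\circ$, and it is the union
of the algebras $\bigoplus B^\circ e_i$ for large $B^\circ$. The rings attached
above to $\Lambda'$ are obtained by applying $\Lambda'\otimes_\Lambda-$.

\subsection{Horizontal sections on a circle}

The next lemma adapts Kedlaya's descent of unipotence \cite[\S5]{KedF}, from
which we borrow the operators $Q_l(D)$. See also \cite{LP2,Liu1}.

\begin{lemma}\label{lem:circle}
Let $N$ be a finite projective $\Cc$-module with a connection, and let $D$ be the
action of $w\,d/dw$. Suppose that $\wh N=N\otimes_\Cc\wh\Cc$ has a basis whose
$L$-span $W$ is stable under $D$, and that $D$ is nilpotent on $W$. Then every
horizontal element of $\wh N$ is an $L$-linear combination of elements of $N$.
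\end{lemma}

\begin{proof}
Let $r=\dim W$ and $D_0=D|_W$. Every $m\in\wh N$ has a unique expansion
$\sum_{j\in\Z}w^jm_j$ with $m_j\in W$, and $v(m_j)\geq\varepsilon|j|-C$. The
operator $D$ acts on $w^jW$ as $j+D_0$, which is invertible for $j\neq0$. So the
horizontal elements lie in $W$. The map $m\mapsto m_0$ is surjective and
$\pi$-adically continuous, and $N$ is $\pi$-adically dense in $\wh N$. The
elements $m_0$, for $m\in N$, therefore span $W$. We show that they belong to
$N$.

For $l\geq1$, consider
$$Q_l(z)=\prod_{j=1}^l\Big(1-\frac{z^2}{j^2}\Big)^r
=\pm\binom{z-1}{l}^r\binom{z+l}{l}^r.$$
Let $P_l\in\Q[z]$ be the product of $Q_l$ with the truncation of $1/Q_l$ modulo
$z^r$. Then $P_l(D_0)=1$, and $P_l(j+D_0)=0$ for $0<|j|\leq l$.

The polynomial $Q_l$ is integer-valued. For every $j\in\Z$, $Q_l(j+z)$ is
therefore a $\Z$-linear combination of $1$ and of the polynomials
$$\binom zi=\pm\frac zi\prod_{0<h<i}\Big(1-\frac zh\Big),\qquad 1\leq i\leq 2rl.$$
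Its coefficients of degree $<r$ thus have valuation at least $-C\log(l+1)$,
uniformly in $j$. Since $Q_l(0)=1$, the same kind of bound holds for the
truncation of $1/Q_l$, and hence for $P_l(j+z)$. It follows that
$$P_l(D)m-m_0=\sum_{|j|>l}w^jP_l(j+D_0)m_j$$
has valuation at least $\varepsilon l-C\log(l+1)$.

On the other hand, $P_l$ has degree $O(l)$, and all its coefficients have
valuation at least $-Cl$ because $v(l!)=O(l)$. If $m\in N$, the sequence
$(P_l(D)m)$ is moderate by Lemma \ref{lem:derivation}. Its limit $m_0$ lies in
$N$ by Corollary \ref{cor:sum}.
\end{proof}

\subsection{The affine line}\label{subsec:line}

A finite projective $L\wk{x}$-module with a connection gives a differential
module over the Robba ring of $L$ in the variable $y=1/x$. We say that it is
\emph{quasi-unipotent at infinity} if the following holds after a finite
extension of $L$. Denoting the residue field by $\ell$, there is a finite
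separable totally ramified extension $\ell((u))$ of $\ell((y))$ such that, over
the corresponding \'etale extension of the Robba ring, the module is an iterated
extension of trivial ones. It then has a basis on which $u\,d/du$ acts by a
constant nilpotent matrix \cite[\S5]{KedF}.

We can make this extension explicit. Write $y=\bar g(u)$. As $d\bar g/du\neq0$,
Hensel's lemma allows us to replace $\bar g$ by a sufficiently long truncation,
after a change of the uniformizer $u$. Lift it to a polynomial
\begin{equation}\label{eq:g}
g(u)=u^e(g_0+g_1u+\cdots)\in\Lambda^\circ[u],\qquad g_0\in(\Lambda^\circ)^\times.
\end{equation}
The substitution $y=g(u)$ defines an unramified extension of the bounded Robba
ring of $L$ with the required residue extension. That ring is henselian, so this
is the extension in question.

\begin{theorem}\label{th:line}
Let $M$ be a finite projective $\Lambda\wk{x}$-module with a connection $\nabla$,
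and let $\wh M=M\otimes_{\Lambda\wk{x}}L\wk{x}$. Denote by $H^0$ and $H^1$ the
kernel and the cokernel of $\nabla$. If $\wh M$ is quasi-unipotent at infinity
and $H^1(\wh M)$ is finite dimensional, then
$$H^j(M)\otimes_\Lambda L\longrightarrow H^j(\wh M)$$
is an isomorphism for $j=0,1$.
\end{theorem}

\begin{proof}
The map $\Lambda[[x]]\otimes_\Lambda L\to L[[x]]$ is injective, so we can regard
$M\otimes_\Lambda L$ as a subspace of $\wh M$.

\smallskip
\emph{The case $j=0$.} Here we only use quasi-unipotence. Let $\xi\in\wh M$ be
horizontal. We have to show that $\xi\in M\otimes_\Lambda L$, and this can be
checked after a finite extension of $\Lambda$. So we may assume that $\wh M$
becomes unipotent under $x=1/g(u)$, with $g$ as in \eqref{eq:g}.

After a further finite extension, pick $c\in\Lambda$ with $|c|<1$ close to $1$,
and put $x_1=c^ex$. By Proposition \ref{prop:criterion}, any given element of
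$\Lambda\wk{x}$ lies in $\Lambda\wk{x_1}$ when $|c|$ is close enough to $1$. We
can therefore arrange three things: $(M,\nabla)$ comes from a direct summand
$M_1$ of $(\Lambda\wk{x_1})^s$; the coordinates of $\xi$ lie in $L\wk{x_1}$; and
the basis given by unipotence is a basis on an open annulus containing the circle
$|u|=|c|$. Put $u=cw$. Then $x_1$ becomes
$$h=c^e/g(cw)=w^{-e}(g_0+g_1cw+\cdots)^{-1}.$$
Both $h$ and $h^{-1}$ are integral elements of $\Cc$. Hence $x_1\mapsto h$
defines morphisms $h^*:\Lambda\wk{x_1}\to\Cc$ and $h^*:L\wk{x_1}\to\wh\Cc$. Lemma
\ref{lem:circle} applies to the pull-back of $M_1$ and gives a finite sum
$$h^*\xi=\sum c_in_i,\qquad c_i\in L,\quad n_i\in\Cc^s.$$

We return to the disc by means of the $L$-linear map
$$\Pi:\wh\Cc\to L[[x_1]],\qquad
\Pi(f)=-\frac1e\sum_{n\geq0}\Res\big(f\,h^{-n-1}dh\big)\,x_1^n,$$
where $\Res$ is the coefficient of $dw/w$. We have $\Res(dh/h)=-e$ and
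$\Res(h^mdh)=0$ for $m\neq-1$, so that $\Pi\circ h^*$ is the identity. On a
circle $|w|=\rho$ with $\rho<1$ close to $1$, we have $|h|=\rho^{-e}>1$. Thus the
coefficients of $\Pi(f)$ decay exponentially. If $f\in\Cc$, they are also
moderate, because $(fh^{-n-1}\,dh/dw)_n$ is moderate and taking a Laurent
coefficient does not decrease $v_\nu$. Proposition \ref{prop:criterion} shows
that $\Pi(\Cc)\subset\Lambda\wk{x_1}$. Hence the $\Pi(n_i)$ have coordinates in
$\Lambda\wk{x}$, and $\xi=\sum c_i\Pi(n_i)$. Applying the idempotent which
defines $M$, we get $\xi\in M\otimes_\Lambda L$.

\smallskip
\emph{Injectivity for $j=1$.} Suppose that $\nabla\xi=\sum c_if_i\,dx$ with
$\xi\in\wh M$, $c_i\in L$ and $f_i\in M$. Define
$M'=M\oplus\bigoplus\Lambda\wk{x}e_i$, with $\nabla e_i=f_i\,dx$. Then $\wh{M'}$
is an extension of a trivial module by $\wh M$, so it is quasi-unipotent at
infinity. The element $\sum c_ie_i-\xi$ is horizontal. By the previous case,
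$\xi\in M\otimes_\Lambda L$.

\smallskip
\emph{Surjectivity for $j=1$.} The module $\wh M$ is the union of the Banach
spaces $M_\rho$ of its sections on the discs $|x|\leq\rho$, for $\rho>1$ close to
$1$. Choose representatives of a basis of $H^1(\wh M)$, and apply Lemma
\ref{lem:baire} to the resulting surjection $\wh M\oplus L^d\to\wh M\,dx$. We
find that $M_\rho\,dx\to H^1(\wh M)$ is continuous. The images of polynomial
vectors under the idempotent are dense in $M_\rho$ and lie in
$M\otimes_\Lambda L$. Every subspace of $H^1(\wh M)$ is closed, so the image of
$H^1(M)\otimes_\Lambda L$ contains that of each $M_\rho\,dx$.
\end{proof}

\section{Base change for smooth varieties}\label{sec:smooth}

From now on, $R=\V[[t]]$ has the $\pi$-adic topology, and $\OE$ is the
completion of $R[1/t]$. We use the previous sections with both $R_0=R$ and
$R_0=\OE$. After recalling the definitions, we translate the smooth case into a
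statement on dagger algebras and prove it by induction on the dimension.

\subsection{Frames and charts}\label{subsec:charts}

By a \emph{frame} for a variety $X$, we mean a smooth proper frame in the sense
of \cite{LP1}. It consists of an open immersion of $X$ in a proper
$k[[t]]$-scheme $\bar X$, and a closed immersion of $\bar X$ in a separated
$\pi$-adic formal scheme $\Pf$ of finite type over $R$, smooth around $X$. The
tube $\tube{Z}$ of a subscheme $Z$ of the special fibre is the set of points of
the adic space $\Pf_K$ whose rank one generization specializes into $Z$. Thus
$\tube{\bar X}$ is open, and $\tube{X}$ is closed in it.

An overconvergent isocrystal $\M$ on $X/\Ed$ gives a coherent module with an
integrable connection relative to $R$ on a neighbourhood of $\tube{X}$. The
cohomology of the restriction of its de Rham complex to $\tube{X}$ is
$\RG_\rig(X/\Ed,\M)$. It is functorial and independent of the frame \cite{LP1}.
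It satisfies Zariski descent, which also defines it when $X$ has no frame
\cite[\S1]{LP3}. Restriction to the open subspace $|t|=1$ gives $\wt\M$,
Berthelot's complex $\RG_\rig(X/\E,\wt\M)$, and the base change map. We put
$$\Delta(X,\M)=\mathrm{Cone}\big(\RG_\rig(X/\Ed,\M)\otimes_{\Ed}\E\to
\RG_\rig(X/\E,\wt\M)\big).$$
We call $\M$ \emph{admissible} if $\wt\M$ admits a Frobenius structure.

We need the following results on overconvergent $F$-isocrystals over a
\emph{complete} discretely valued field with a lift of Frobenius.
\begin{enumerate}
\item[(R1)] Their cohomology, with or without compact supports, is finite
dimensional \cite[Theorems 1.2.1 and 1.2.2]{KedF}.
\item[(R2)] On a smooth affine scheme, with a weakly complete lift and a lift
$\varphi$ of Frobenius, they are the finite projective modules $N$ with an
integrable connection and a horizontal isomorphism $\varphi^*N\simeq N$
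\cite[\S2.5]{Ber}. The connection is convergent: if $\partial$ is a partial
derivative for a system of \'etale coordinates, then for every $\varepsilon>0$
there is $C$ such that, for all $m\in N$ and all $j$,
\begin{equation}\label{eq:conv}
v(\partial^jm/j!)\geq v(m)-\varepsilon j-C.
\end{equation}
\item[(R3)] If the lift of Frobenius on the ground field is finite, an
overconvergent $F$-isocrystal on $\Aff^1$ is quasi-unipotent at infinity. This is
the local monodromy theorem \cite{And,KedM,Meb}; see \cite[\S5]{KedF} for this
formulation.
\end{enumerate}

\begin{definition}
A \emph{chart} of dimension $n$ is the weak completion $A$ of a smooth
$R$-algebra $S$ of pure relative dimension $n$ such that $t$ is invertible in
$S/\pi$. Its \emph{reduction} is the variety $X=\Spec S/\pi$. We denote by
$\wt A$ the weak completion of $S\otimes_R\OE$ over $\OE$. An \emph{admissible
module} is a finite projective $A$-module $M$ with an integrable connection
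relative to $R$ such that $\wt M=M\otimes_A\wt A$ admits a Frobenius structure.
\end{definition}

We write $\DR$ for de Rham complexes, and $\Delta(M)$ for the cone of
$\DR(M)\otimes_{\Ed}\E\to\DR(\wt M)$. For $f\in S$, let $A_f$ be the weak
completion of $S[1/f]$, let $X_f$ be its reduction, and let $M_f=M\otimes_AA_f$.

A chart gives a frame for $X$: take for $\Pf$ the completion of the closure of
$\Spec S$ in a projective space over $R$, and for $\bar X$ its special fibre. The
loci where the affine coordinates have absolute value at most $\lambda$, for
$\lambda>1$, form a fundamental system of affinoid neighbourhoods of $\tube{X}$.
The direct limit of their algebras is $A$. Hence coherent modules have no higher
cohomology on $\tube{X}$, and for $M=\Gamma(\tube{X},\M)$ we get
\begin{equation}\label{eq:MW}
\Delta(X,\M)\simeq\Delta(M).
\end{equation}
The module $M$ is projective, because this holds after the faithfully flat
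extension to the completion of $A$, a smooth affinoid algebra over $\E$.

The tubes of finitely many principal open subsets covering $X$ form a closed
covering of $\tube{X}$. It follows that, for any finite projective $M$, the rule
$X_f\mapsto M_f$ is a Zariski sheaf with no higher cohomology on principal open
subsets. The same holds for $\wt M$. Since $X$ is noetherian,
$X_f\mapsto\Delta(M_f)$ is a complex of sheaves $\underline\Delta$ with
$\RG(X_f,\underline\Delta)=\Delta(M_f)$.

\paragraph{Twisting.}
\emph{Until \S\ref{subsec:imperfect}, we assume that $k$ is perfect.} Then
$\sigma$ makes $R$ a finite free module over itself. We have
$\Ed\otimes_{R,\sigma}R=\Ed$, and likewise for $\E$. We call \emph{twisting} the
extension of scalars along a power $\sigma^m$. It preserves frames, charts and
admissibility, and it replaces each of our complexes by its tensor product with a
non-zero finite free $R$-module. So it does not affect the acyclicity of
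$\Delta$. On varieties, it is the extension of scalars to $F^{1/q^m}\simeq F$.
The union of these fields is perfect. Therefore any construction of finite type
which is possible over a perfect field is available after twisting.

\subsection{Removing a divisor}

The following is a Gysin isomorphism. Its proof uses the graph embedding familiar
from the theory of $\mathscr D$-modules.

\begin{lemma}\label{lem:gysin}
Let $A$ be a chart with \'etale coordinates $x_1,\dots,x_n$, let $y=x_n$, and let
$M$ be an admissible module. Then $M\to M_y$ is injective, and there is a
quasi-isomorphism
$$\DR(M_y/M)\longrightarrow\DR(M/yM)[-1],$$
where $M/yM$ is seen as an admissible module on the chart $A/yA$. The same holds
for $\wt M$, compatibly with the map $M\to\wt M$.
\end{lemma}

\begin{proof}
Put $\partial=\partial/\partial y$ and $N=M\wk{T}/M$. We set $T=s^{-1}$ and write
the elements of $N$ as $\sum_{i\geq1}m_is^{-i}$. Both $s$ and $\partial_s$ act on
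$N$. The map $1-yT$ is injective on $M\wk{T}$, with cokernel $M_y$. Composing it
with the division by $T$, we see that $y-s:N\to N$ has the same kernel and the
same cokernel as $M\to M_y$. The map from $N$ to this cokernel sends $s^{-i}$ to
$y^{-i}$, and carries $\partial+\partial_s$ to $\partial$.

Consider the Taylor operator $\tau=\sum_j(-s)^j\partial^j/j!$, that is,
$$\tau\Big(\sum_{i\geq1}m_is^{-i}\Big)=
\sum_{i\geq1}\Big(\sum_{j\geq0}(-1)^j\frac{\partial^jm_{i+j}}{j!}\Big)s^{-i}.$$
The family $(\partial^jm_{i+j}/j!)_{i,j}$ is moderate by Lemma
\ref{lem:derivation}. It decays exponentially by \eqref{eq:conv}. By Corollary
\ref{cor:sum}, $\tau$ maps $N$ to itself. The same is true of
$\sum_js^j\partial^j/j!$, which is its inverse. The operator $\tau$ commutes with
the derivatives in $x_1,\dots,x_{n-1}$, and Leibniz's rule gives
$$\tau\circ y=(y-s)\circ\tau,\qquad
\tau\circ\partial_s=(\partial+\partial_s)\circ\tau.$$

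Multiplication by $y$ is injective on $N$, hence so is $M\to M_y$. Moreover
$\tau$ identifies $(N/yN,\partial_s)$ with $(M_y/M,\partial)$. Now
$N/yN=(M/yM)\wk{T}/(M/yM)$. On this module $\partial_s$ is injective, with
cokernel $(M/yM)s^{-1}$, since division of the $i$-th coefficient by $i$
preserves overconvergence. This gives the quasi-isomorphism. The same formulas
apply over $\OE$.
\end{proof}

\subsection{Induction on the dimension}

We first recall a form of Noether normalization in characteristic $p$, due to
Kedlaya \cite{KedE} and Achinger \cite{Ach}, and lift it to charts. We write
$\Tc=\Ed\wk{x_1,\dots,x_n}$ for the standard chart of $\Aff^n$.

\begin{lemma}\label{lem:etale}
Let $A$ be a chart whose reduction is connected and \'etale over $\Aff^n_F$.
There is a finite \'etale morphism $\Tc\to A$, and
$\wt A=A\otimes_\Tc\wt\Tc$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be \'etale coordinates on $A^\circ/\pi$, and let $z$ be an
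element of this ring. There is a non-trivial polynomial relation between $z$ and
the $x_i$. For large $N$, it shows that $z$ is integral over the $F$-algebra
generated by the $x'_i=x_i-z^{p^{Ni}}$. The $x_i$ are then integral over this
algebra too, and $dx'_i=dx_i$. Doing this successively for a finite set of
generators, we obtain a finite \'etale map to $\Aff^n_F$.

Lift the coordinates to $A^\circ$. The morphism $\Tc^\circ\to A^\circ$ is finite,
because it is so modulo $\pi$. It is flat and unramified for the same reason, as
both rings have no $\pi$-torsion. The same holds over $\OE$. Finally,
$A^\circ\otimes_{\Tc^\circ}\wt\Tc^\circ\to\wt A^\circ$ is a map of finite
projective $\wt\Tc^\circ$-modules which is bijective modulo $\pi$.
\end{proof}

\begin{theorem}\label{th:chart}
For every admissible module $M$ on a chart, $\Delta(M)$ is acyclic.
\end{theorem}

\begin{proof}
We argue by induction on the dimension $n$, and we may assume that the reduction
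$X$ is connected. For $n=0$ we have $\wt M=M\otimes_{\Ed}\E$ by Lemma
\ref{lem:etale}. Let $n\geq1$.

\smallskip
\emph{Step 1: if $X_f$ is not empty, $\Delta(M)\to\Delta(M_f)$ is a
quasi-isomorphism.} Let $H$ be a coordinate hypersurface in a principal open
subset $U$ of $X$. Apply Lemma \ref{lem:gysin} and the induction hypothesis on
every principal open subset of $U$. We find that the local cohomology sheaves of
$\underline\Delta$ along $H$ vanish. They then vanish along every closed subset
of $H$.

After twisting, there are closed subsets
$X\setminus X_f=Z_0\supset\dots\supset Z_r=\emptyset$ such that each
$Z_i\setminus Z_{i+1}$ is smooth. Locally on $X\setminus Z_{i+1}$, this stratum
is contained in a coordinate hypersurface. Thus
$\RG(X\setminus Z_{i+1},\underline\Delta)\to\RG(X\setminus Z_i,\underline\Delta)$
is an isomorphism for every $i$, which proves the claim.

\smallskip
\emph{Step 2: reduction to $\Aff^n$.} By Step 1 and Lemma \ref{lem:etale}, we may
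assume that $A$ is finite \'etale over $\Tc$. Finite \'etale direct images
preserve $F$-isocrystals, so $M$ is admissible as a $\Tc$-module. The complex
$\Delta(M)$ is the same over both rings. So we assume that $A=\Tc$.

\smallskip
\emph{Step 3: passage to the generic point of $\Aff^{n-1}$.} Let $f$ run over the
elements of $R[x_1,\dots,x_{n-1}]$ which are not divisible by $\pi$. Let $B_f$ be
the weak completion of $R[1/t,x_1,\dots,x_{n-1},1/f]$, and put
$$\Lambda=\bigcup_fB_f,\qquad\wt\Lambda=\bigcup_f\wt B_f.$$
In these unions, every integral element which is non-zero modulo $\pi$ has an
integral inverse. So they are dagger fields, over $R$ and $\OE$ respectively.
They have the same residue field $F(x_1,\dots,x_{n-1})$ and the same completion
$L$. Put
$$M'=M\otimes_\Tc\Lambda\wk{x_n},\qquad \wt M'=M\otimes_\Tc\wt\Lambda\wk{x_n},
\qquad\wh M=M\otimes_\Tc L\wk{x_n}.$$
By Step 1, $\Delta(M)$ is quasi-isomorphic to $\varinjlim_f\Delta(M_f)$. This is
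the cone of
\begin{equation}\label{eq:generic}
\DR(M')\otimes_{\Ed}\E\longrightarrow\DR(\wt M'),
\end{equation}
where the de Rham complexes involve all $n$ variables.

Let $H^0$ and $H^1$ be the kernel and the cokernel of $\partial/\partial x_n$ on
$M'$. Define $\wt H^j$ and $\wh H^j$ in the same way. The other derivatives give
integrable connections on $H^j$ and $\wt H^j$. We have a distinguished triangle
$$\DR(H^0)\longrightarrow\DR(M')\longrightarrow\DR(H^1)[-1]\longrightarrow,$$
and a compatible one for $\wt M'$. To prove that \eqref{eq:generic} is a
quasi-isomorphism, it is thus enough to do so for
\begin{equation}\label{eq:generic2}
\DR(H^j)\otimes_{\Ed}\E\longrightarrow\DR(\wt H^j),\qquad j=0,1.
\end{equation}

\smallskip
\emph{Step 4: the $H^j$ come from admissible modules.} Let $\varphi$ act by
$\sigma$ on $\OE$ and by $x_i\mapsto x_i^q$. It preserves each $\wt B_f$, and it
induces a finite endomorphism of $L$. A Frobenius structure on $\wt M$ makes
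$\wh M$ an overconvergent $F$-isocrystal on the affine line over $L$. By (R1) and
(R3), Theorem \ref{th:line} applies over both $\Lambda$ and $\wt\Lambda$. It
gives $H^j\otimes_\Lambda L=\wt H^j\otimes_{\wt\Lambda}L=\wh H^j$. Hence $H^j$ is
finite dimensional, and
$$H^j\otimes_\Lambda\wt\Lambda=\wt H^j.$$

The Frobenius structure induces a horizontal map $\varphi^*\wt H^j\to\wt H^j$. We
check that it is bijective after extending scalars to $L$. Pull-back by $\varphi$
is a finite extension of scalars, which commutes with cohomology, followed by
pull-back along $x_n\mapsto x_n^q$. The latter is injective on cohomology, thanks
to the trace. So $\varphi^*\wh H^j\to\wh H^j$ is injective, and the two spaces
have the same dimension.

Choose a basis of $H^j$. For a suitable $f$, the matrices of the connection have
entries in $B_f$, and the matrix of Frobenius is invertible over $\wt B_f$. We
obtain an admissible module $N$ on the chart $B_f$, of dimension $n-1$, with
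$N\otimes_{B_f}\Lambda=H^j$. The cone of \eqref{eq:generic2} is the direct limit
of the complexes $\Delta(N_{f'})$, which are acyclic by induction.
\end{proof}

\begin{corollary}\label{cor:smooth}
If $X$ is a smooth variety and $\M$ is admissible, then $\Delta(X,\M)=0$.
\end{corollary}

\begin{proof}
By Zariski descent, we may assume that $X$ is affine and \'etale over $\Aff^n_F$.
An \'etale algebra over $F[x]$ lifts to an \'etale algebra over $R[1/t][x]$, so
$X$ is the reduction of a chart. We conclude by \eqref{eq:MW}.
\end{proof}

\section{Base change for arbitrary varieties}\label{sec:general}

In this section, we first remove the smoothness assumption and treat compact
supports. We then remove the assumption on $k$ and draw some consequences.

\subsection{Singular varieties}

Proper descent for rigid cohomology is due to Tsuzuki \cite{TsD}. It was reproved
by Zureick-Brown \cite{ZB} and extended to general bases by Le Stum \cite{LS}. We
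give a direct proof of the case we need, in the setting of \cite{LP1}. As in
Lazda's proof of effective descent \cite{Laz}, the point is that maps of tubes
have sections after suitable coverings.

\begin{proposition}\label{prop:descent}
Let $X$ be an affine variety and $Y\subset\Proj^m_X$ a closed subscheme which
surjects onto $X$. Let $Y_n$ be the $(n+1)$-fold fibre product of $Y$ over $X$.
For every overconvergent isocrystal $\M$ on $X/\Ed$, there is a spectral sequence
$$E_1^{n,j}=H^j\Delta(Y_n,\M)\Longrightarrow H^{n+j}\Delta(X,\M).$$
\end{proposition}

\begin{proof}
Choose a frame $(X,\bar X,\Pf)$ in which $\Pf$ is a projective space, and put
$\Pc=\Pf_K$. For an adic space $W$ which is smooth over $\Pc$, let $W_X$ be the
preimage of $\tube{X}$. Let $h^j(W)$ be the cohomology of $W_X$ with coefficients
in the de Rham complex, relative to $R$, of the pull-back of $\M$. This is a
contravariant functor of $W$.

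Let $W_0\subset\Pc\times\Proj^m$ be the tube of the closure of $Y$ in
$\Proj^m_{\bar X}$. It is an open subspace. Let $W_n$ be its $(n+1)$-fold fibre
product over $\Pc$. Then $(W_n)_X$ is the tube of $Y_n$ in the frame
$\Pf\times(\Proj^m)^{n+1}$, so that $h^j(W_n)=H^j_\rig(Y_n/\Ed,\M)$.

We claim that every $x\in\tube{X}$ has an open neighbourhood $U\subset\Pc$ with a
finite \'etale covering $U'\to U$, of constant positive degree, which factors
through $W_0$. Let $\mathcal H$ be the completed residue field of the rank one
generization of $x$. Its residue field defines a point of $X$. Choose a closed
point of the fibre of $Y$ over it, in some standard affine space
$\Aff^m\subset\Proj^m$. Lift its coordinates to integral elements
$y_1(z),\dots,y_m(z)$ of a finite extension $\mathcal H[z]/(g)$. Here $g$ is
monic and separable, and the $y_i$ are polynomials. For every root $z$ of $g$,
the point $y(z)$ reduces into $Y$. By continuity of roots, this property and the
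separability of $g$ are preserved by a small change of the coefficients of $g$
and of the $y_i$. The local ring of $x$ has dense image in $\mathcal H$, so we
may take these coefficients in $\mathcal O(U)$ for a neighbourhood $U$ on which
the discriminant of $g$ is invertible. Let $U'\to U$ be defined by $g=0$. The map
$y:U'\to\Pc\times\Proj^m$ sends the fibre over $x$ into $W_0$, because membership
in a tube is tested on rank one points. As $W_0$ is open and $U'\to U$ is closed,
the claim follows by shrinking $U$.

Over $U'$, the covering $W_0$ has a section. Hence the complex
$$0\to h^j(U')\to h^j(W_0\times_\Pc U')\to h^j(W_1\times_\Pc U')\to\cdots$$
is contractible. The same complex for $U$ is a direct summand of it, by means of
the trace divided by the degree. So it is exact, and this remains true for every
open subset of $U$. It follows that the de Rham complex of $\M$ on $\tube{X}$ is
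quasi-isomorphic to the derived direct image of the de Rham complex on the
simplicial space $(W_\bullet)_X$.

Now take sections over $\tube{X}$ and over its open subset $|t|=1$. We obtain
descent over $\Ed$ and over $\E$, compatibly. All complexes are in non-negative
degrees, so that $-\otimes_{\Ed}\E$ commutes with the formation of total
complexes. Passing to cones gives the spectral sequence.
\end{proof}

\begin{theorem}\label{th:perfect}
Suppose that $k$ is perfect. For every variety $X$ and every admissible $\M$, we
have $\Delta(X,\M)=0$.
\end{theorem}

\begin{proof}
Suppose that $H^j\Delta(X,\M)=0$ for all $j<i$ and all $(X,\M)$, which is true
for $i=-1$. We prove the same for $j=i$. By the spectral sequence of an affine
covering, we may assume that $X$ is affine. After twisting, de Jong's theorem
\cite[Theorem 4.1]{dJ}, applied to the irreducible components, gives a projective
surjection $Y\to X$ with $Y$ smooth. In Proposition \ref{prop:descent} we have
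$E_1^{n,j}=0$ for $j<i$. Thus $H^i\Delta(X,\M)$ embeds in $H^i\Delta(Y,\M)$,
which vanishes by Corollary \ref{cor:smooth}.
\end{proof}

\subsection{Compact supports}

Let $(X,\bar X,\Pf)$ be a frame, and let $U$ be an open neighbourhood of
$\tube{X}$ in $\tube{\bar X}$ to which $\M$ extends. The complex
$\RG_{c,\rig}(X/\Ed,\M)$ is the de Rham cohomology of $U\cap\tube{\bar X_F}$ with
supports in the closed subset $\tube{X}$. It does not depend on the choices
\cite[\S3]{LP2}. Restriction to $|t|=1$ again gives a base change map. Recall
that, for $F$-isocrystals, the finiteness of these groups is due to Liu
\cite{Liu1}.

\begin{proposition}\label{prop:compact}
Suppose that $k$ is perfect. If $X$ has a frame and $\M$ is admissible, then
$$H^i_{c,\rig}(X/\Ed,\M)\otimes_{\Ed}\E\longrightarrow H^i_{c,\rig}(X/\E,\wt\M)$$
is an isomorphism for all $i$.
\end{proposition}

\begin{proof}
We begin with $X=\Aff^n$, where we may assume that $n\geq1$. Let $M$ be the
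$\Tc$-module attached to $\M$. For small rational $\mu,\nu>0$, let $\E_\mu$ be
the Banach algebra of functions on the part $|t|\geq|\pi|^\mu$ of the base. Let
$\Tc_{\nu,\mu}$ be the algebra of the polydisc $|x_i|\leq|\pi|^{-\nu}$ over
$\E_\mu$. The union of these algebras is $\Tc$, and $M$ comes from some
$\Tc_{\nu_0,\mu_0}$. We denote by $\Gc_{\nu,\mu}$ the de Rham complex of $M^\vee$
over $\Tc_{\nu,\mu}$, and by a star the continuous dual over $\E_\mu$.

Let $Q$ be the polydisc $|x_i|\leq|\pi|^{-\nu_0}$ over the tube of $\Spec F$. The
complement of $\tube{\Aff^n}$ in $Q$ is the increasing union, as $\nu\to0$, of
the open subsets $Q_\nu=\bigcup_i\{|x_i|\geq|\pi|^{-\nu}\}$. The \v Cech complex
of this covering of $Q_\nu$ shows that the fibre of
$\RG(Q,\mathcal O)\to\RG(Q_\nu,\mathcal O)$ is concentrated in degree $n$, where
it is
$$\varinjlim_\mu\Big\{\sum_{I\in\N^n}\frac{a_I}{x^I\,x_1\cdots x_n}\;\Big|\;
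a_I\in\E_\mu,\ \|a_I\|\,|\pi|^{\nu|I|}\to0\Big\}.$$
Through the residue pairing, $\Tc_{\nu,\mu}^*$ has the same description, with
``bounded'' in place of ``tends to $0$''. The two projective systems indexed by
$\nu$ are interleaved. The residue pairing is compatible with the differentials
up to sign, and we get
\begin{equation}\label{eq:dual}
\RG_{c,\rig}(\Aff^n/\Ed,\M)\simeq
\Rlim_\nu\,\varinjlim_\mu\,\Gc_{\nu,\mu}^*[-2n].
\end{equation}

By Theorem \ref{th:chart} and (R1), there are finitely many cocycles which give a
basis of the cohomology of $\DR(M^\vee)$ over $\Ed$, and also of that of
$\DR(\wt M^\vee)$ over $\E$. For small $\nu$ and $\mu$, they define a map from a
finite free graded $\E_\mu$-module, with zero differential, to $\Gc_{\nu,\mu}$.
Let $\Gc'_{\nu,\mu}$ be its cone. The union of the $\Gc'_{\nu,\mu}$ is acyclic.

We claim that, for given $(\nu,\mu)$, the inclusion
$\iota:\Gc'_{\nu,\mu}\to\Gc'_{\nu',\mu'}$ has a bounded $\E_\mu$-linear
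null-homotopy $\kappa$ when $\nu'$ and $\mu'$ are small. We construct $\kappa^j$
by descending induction on the degree $j$. The map $\iota-\kappa^{j+1}d$ takes
its values in cocycles. By Lemma \ref{lem:baire} over $K$, these cocycles have
primitives with a uniform bound on the norm, once $\nu'$ and $\mu'$ have been
decreased. The source is a direct summand of a Banach $\E_\mu$-module with an
orthogonal basis. So we can define $\kappa^j$ by choosing such a primitive for
each basis vector. This proves the claim.

Extend scalars to $\E_{\mu''}$ for all $\mu''\leq\mu'$ and dualize. We see that
the projective system $(\varinjlim_\mu(\Gc'_{\nu,\mu})^*)_\nu$ has null-homotopic
transition maps along a cofinal sequence. Its derived limit is zero. By
\eqref{eq:dual}, pairing with our cocycles identifies
$H^{2n-i}_{c,\rig}(\Aff^n/\Ed,\M)$ with the dual of $H^i(\DR(M^\vee))$. The same
argument applies with $\E$ in place of $\E_\mu$ and with the same cocycles. This
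proves the proposition for $\Aff^n$.

Next, let $X$ be the reduction of a chart $A$ which is finite \'etale over $\Tc$.
Then $A$ comes from a finite \'etale $\Tc_{\nu_0,\mu_0}$-algebra. Its extensions
to the $\Tc_{\nu,\mu}$ form a system of affinoid algebras with limit $A$. This
system is interleaved with the one of \S\ref{subsec:charts}, as are the systems
given by any two presentations of a dagger algebra. So there is a finite \'etale
map from a neighbourhood of $\tube{X}$ to a neighbourhood of $\tube{\Aff^n}$,
under which $\tube{X}$ is the preimage of $\tube{\Aff^n}$. Taking direct images,
we are reduced to the previous computation, which only used that $M$ is an
admissible $\Tc$-module.

Finally, if $Z\subset X$ is closed, then $\tube{X\setminus Z}$ is closed in
$\tube{X}$, with complement $\tube{Z}$. The usual triangle for cohomology with
supports reads
$$\RG_{c,\rig}(X\setminus Z)\longrightarrow\RG_{c,\rig}(X)\longrightarrow
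\RG_{c,\rig}(Z)\longrightarrow,$$
and it is compatible with base change. Tubes do not see nilpotents. After
twisting, $X_{\mathrm{red}}$ has a dense open subset which is a disjoint union of
varieties as in Lemma \ref{lem:etale}. We conclude by induction on $\dim X$.
\end{proof}

\subsection{Imperfect residue fields}\label{subsec:imperfect}

We now let $k$ be arbitrary. We use one more result over complete fields, due to
Tsuzuki \cite[\S2]{TsB}: the rigid cohomology of an overconvergent isocrystal
commutes with an extension of complete discretely valued ground fields, provided
that it is finite dimensional in all degrees over both fields.

\begin{theorem}\label{th:final}
Let $k$ be any field of characteristic $p$, let $X$ be a variety and let $\M$ be
an admissible isocrystal on $X/\Ed$. For all $i$, the map
$$H^i_\rig(X/\Ed,\M)\otimes_{\Ed}\E\longrightarrow H^i_\rig(X/\E,\wt\M)$$
is an isomorphism of finite dimensional vector spaces. If $X$ has a frame, the
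same holds with compact supports.
\end{theorem}

\begin{proof}
By Zariski descent, we may assume in both cases that $X$ has a frame. Let $\V_1$
be the completion of the direct limit of $\V$ along $\sigma$. It is a complete
discrete valuation ring with uniformizer $\pi$ and perfect residue field. The map
$\sigma$ extends to $R_1=\V_1[[t]]$, with the same value of $\sigma(t)$. Let
$\Ed_1$ and $\E_1$ be the corresponding fields. We pull back the frame, and $\M$
with its Taylor isomorphism, along $R\to R_1$. The new isocrystal is admissible.
Denote by $H^\dagger$, $H$, $H_1^\dagger$ and $H_1$ the four cohomology groups of
degree $i$, with or without supports. By Theorem \ref{th:perfect} and Proposition
\ref{prop:compact}, we have $H_1^\dagger\otimes_{\Ed_1}\E_1=H_1$.

The $\V$-module $\V_1$ is the completion of a free module with a basis containing
$1$. So the $\V$-linear forms $\lambda:\V_1\to\V$ separate points, and one of
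them, say $\lambda_0$, sends $1$ to $1$. Acting on coefficients, each $\lambda$
gives linear maps $R_1\to R$, $\Ed_1\to\Ed$ and $\E_1\to\E$. In the new frame,
the preimage of an affinoid with algebra $B$ is an affinoid with algebra
$B\wh\otimes_RR_1$, and the preimage of a tube is a tube. The maps
$1\otimes\lambda$ are $B$-linear and commute with restrictions and with $d$. They
therefore induce compatible maps $\lambda_*:H_1^\dagger\to H^\dagger$ and
$\lambda_*:H_1\to H$. These satisfy $\lambda_*(ac)=\lambda(a)c$ when $a$ is a
scalar and $c$ comes from $H^\dagger$ or $H$.

This formula shows that $H^\dagger\otimes_{\Ed}\Ed_1\to H_1^\dagger$ is
injective. Hence $H^\dagger\otimes_{\Ed}\E_1\to H_1$ is injective, and so is
$H^\dagger\otimes_{\Ed}\E\to H$.

The spaces $H$ and $H_1$ are finite dimensional by (R1). The surjection
$\lambda_{0*}:H_1\to H$ is continuous for their canonical topologies. Without
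supports, this is because $H_1=H\otimes_\E\E_1$ by Tsuzuki's theorem, so that
$\lambda_{0*}=1\otimes\lambda_0$. With supports, $H$ and $H_1$ are computed by
\v Cech complexes for countable affinoid coverings. These are complexes of
Fr\'echet spaces, on which $1\otimes\lambda_0$ is continuous, and by the open
mapping theorem they induce the canonical topology on their finite dimensional
cohomology.

Now $H_1^\dagger$ is dense in $H_1$, and $\lambda_{0*}$ maps it into
$H^\dagger$. Thus $H^\dagger$ is dense in $H$, and it spans $H$ over $\E$.
\end{proof}

\subsection{Application: Frobenius and duality}

\begin{corollary}
Let $X$ be a variety and $\M$ an overconvergent $F$-isocrystal on $X/\Ed$. The
linearization of Frobenius on $H^i_\rig(X/\Ed,\M)$ is bijective. If $k$ has a
finite $p$-basis and $\M$ comes from an overconvergent $F$-isocrystal on $X/K$ in
the sense of \cite{LP3}, then $H^i_\rig(X/\Ed,\M)$ is a
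$(\varphi,\nabla)$-module over $\Ed$.
\end{corollary}

\begin{proof}
As observed in \cite{LP1}, the first assertion follows from base change and from
the corresponding property over $\E$. The second one is proved in
\cite[\S1]{LP3} under the hypothesis that the base change map is an isomorphism.
\end{proof}

\begin{corollary}\label{cor:duality}
Let $X$ be a smooth, geometrically connected variety of dimension $d$ which has a
frame, for instance a quasi-projective one. Let $\M$ be admissible. Then
$H^{2d}_{c,\rig}(X/\Ed)$ has dimension one, and the cup product
$$H^i_\rig(X/\Ed,\M)\times H^{2d-i}_{c,\rig}(X/\Ed,\M^\vee)\longrightarrow
H^{2d}_{c,\rig}(X/\Ed)$$
is a perfect pairing.
\end{corollary}

\begin{proof}
The cup product commutes with restriction to $|t|=1$. By Theorem \ref{th:final},
both assertions can thus be checked over $\E$. There they are Kedlaya's duality
theorem \cite[Theorem 1.2.3]{KedF}.
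\end{proof}

\begin{thebibliography}{99}

\bibitem{Ach} P.~Achinger.
Wild ramification and $K(\pi,1)$ spaces.
{\em Invent. Math.}, 210:453--499, 2017.

\bibitem{And} Y.~Andr\'e.
Filtrations de type Hasse--Arf et monodromie $p$-adique.
{\em Invent. Math.}, 148:285--317, 2002.

\bibitem{Ber} P.~Berthelot.
Cohomologie rigide et cohomologie rigide \`a supports propres, premi\`ere partie.
Pr\'epublication IRMAR 96-03, 1996.

\bibitem{Caro1} D.~Caro.
Arithmetic $\mathcal D$-modules over Laurent series fields: absolute case.
arXiv:2103.10362, 2021.

\bibitem{Caro2} D.~Caro.
Arithmetic $\mathcal D$-modules over Laurent series fields: the relative case.
arXiv:2608.21015, 2026.

\bibitem{CL} X.~Caruso and D.~Lubicz.
Linear algebra over $\Z_p[[u]]$ and related rings.
{\em LMS J. Comput. Math.}, 17:302--344, 2014.

\bibitem{Et} J.-Y.~\'Etesse.
Descente \'etale des $F$-isocristaux surconvergents et rationalit\'e des
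fonctions $L$ de sch\'emas ab\'eliens.
{\em Ann. Sci. \'Ecole Norm. Sup.}, 35:575--603, 2002.

\bibitem{Ful} W.~Fulton.
A note on weakly complete algebras.
{\em Bull. Amer. Math. Soc.}, 75:591--593, 1969.

\bibitem{dJ} A.~J.~de Jong.
Smoothness, semi-stability and alterations.
{\em Publ. Math. IH\'ES}, 83:51--93, 1996.

\bibitem{KedT} K.~S.~Kedlaya.
{\em Descent theorems for overconvergent $F$-crystals}.
PhD thesis, MIT, 2000.

\bibitem{KedM} K.~S.~Kedlaya.
A $p$-adic local monodromy theorem.
{\em Ann. of Math.}, 160:93--184, 2004.

\bibitem{KedE} K.~S.~Kedlaya.
More \'etale covers of affine spaces in positive characteristic.
{\em J. Algebraic Geom.}, 14:187--192, 2005.

\bibitem{KedF} K.~S.~Kedlaya.
Finiteness of rigid cohomology with coefficients.
{\em Duke Math. J.}, 134:15--97, 2006.

\bibitem{Laz} C.~Lazda.
A note on effective descent for overconvergent isocrystals.
arXiv:1706.05300, 2017.

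\bibitem{LP1} C.~Lazda and A.~P\'al.
Rigid cohomology over Laurent series fields I: First definitions and basic
properties. arXiv:1411.7000, 2014.

\bibitem{LP2} C.~Lazda and A.~P\'al.
Rigid cohomology over Laurent series fields II: Finiteness and Poincar\'e duality
for smooth curves. arXiv:1412.5300, 2014.

\bibitem{LP3} C.~Lazda and A.~P\'al.
Rigid cohomology over Laurent series fields III: Absolute coefficients and
arithmetic applications. arXiv:1503.02461, 2015.

\bibitem{LP} C.~Lazda and A.~P\'al.
{\em Rigid cohomology over Laurent series fields}, volume 21 of
{\em Algebra and Applications}. Springer, 2016.

\bibitem{LS} B.~Le Stum.
Rigid cohomology of locally noetherian schemes. Part 2: Crystals.
arXiv:2209.07875, 2022.

\bibitem{Liu1} Y.~Liu.
Semistable reduction theorem for overconvergent $F$-isocrystals over Laurent
series fields. arXiv:2604.17799, 2026.

\bibitem{Liu2} Y.~Liu.
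Overholonomicity of overconvergent $F$-isocrystals over Laurent series fields.
arXiv:2611.08193, 2026.

\bibitem{Meb} Z.~Mebkhout.
Analogue $p$-adique du th\'eor\`eme de Turrittin et le th\'eor\`eme de la
monodromie $p$-adique.
{\em Invent. Math.}, 148:319--351, 2002.

\bibitem{MW} P.~Monsky and G.~Washnitzer.
Formal cohomology I.
{\em Ann. of Math.}, 88:181--217, 1968.

\bibitem{Qin} J.~Qin.
The arithmetic de Rham stack.
arXiv:2608.20203, 2026.

\bibitem{TsD} N.~Tsuzuki.
Cohomological descent of rigid cohomology for proper coverings.
{\em Invent. Math.}, 151:101--133, 2003.

\bibitem{TsB} N.~Tsuzuki.
On base change theorem and coherence in rigid cohomology.
{\em Doc. Math.}, Extra Volume Kato:891--918, 2003.

\bibitem{ZB} D.~Zureick-Brown.
Cohomological descent on the overconvergent site.
arXiv:1204.5246, 2012.

\end{thebibliography}
\end{document}
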